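\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bn}{\mathbf n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coralph}[theoalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Marked Length Spectrum and the trapezoid rule]
{Marked Length Spectrum, the trapezoid rule and Lyapunov exponents of open
dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the length asymptotics of B\'alint, De Simoi,
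Kaloshin and Leguil for open dispersing billiards. It covers all periods, with
the same $C^3$ hypothesis and the same error term, and shows that the Marked
Length Spectrum determines the Lyapunov exponent of every periodic orbit. The
leading term is the area of one parallelogram in phase space. This also
corrects the constants in the original statements. In particular, for period
two the constant does not depend on a parity, so the original derivation of
the two separate curvatures fails. We recover one symmetric function of them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the billiard outside $m\geq3$ convex planar obstacles which
do not eclipse one another. Its periodic orbits are labelled by words, and the
\emph{Marked Length Spectrum} assigns to each word the length of its orbit.
B\'alint, De Simoi, Kaloshin and Leguil \cite{BDKL} extract information from
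this spectrum by answering the following question.
\begin{center}
\emph{If an orbit follows a periodic orbit $\sigma$ for $n$ periods,\\
how does its length depend on $n$?}
\end{center}
Their main results, Theorem A for period two and Theorem D for any period, say
that the length is an affine function of $n$, plus a multiple of $\lambda^n$,
plus $O(\lambda^{3n/2})$. Here $\lambda<1$ is the contraction rate of
$\sigma$. We derive both expansions from one elementary argument.
\medskip

\textbf{Earlier proofs.}
Expansions of this type were obtained by Stoyanov \cite{St} for rays scattered
by two obstacles, by Huang--Kaloshin--Sorrentino \cite{HKS} for convex tables,
and by Chen--Kaloshin--Zhang \cite{CKZ} for stadia. The proof in \cite{BDKL}
linearizes the dynamics by a $C^{1,1/2}$ chart, extends the chart along the
separatrices, and studies time reversal in it. It then sums the second order
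Taylor polynomials of the free paths, with separate cases according to parity.
De Simoi--Kaloshin--Leguil \cite{DKL} note that the proof for general periodic
orbits is incomplete, and prove a slightly weaker result along similar lines.
For analytic tables and period two, Birkhoff normal forms give expansions to
all orders \cite{DKL,Os}.
\medskip

\textbf{Hyperbolic flows.}
Related formulas for Anosov flows, proved in normal form coordinates, appear
in \cite{GRH,GLRH,G}. Florio--Leguil \cite{FL} show that open billiards with
the same Marked Length Spectrum are smoothly conjugate on their trapped sets,
in the sense of Whitney. This gives another route to the equality of their
Lyapunov exponents.
\medskip

\textbf{Lengths and areas.}
Our main step is to compare the free paths of two orbits by the trapezoid
rule. The differences then telescope up to a \emph{cubic} error, so no
quadratic terms remain to be summed. Four such comparisons leave four boundary
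terms, which add up to the area of a quadrilateral near $\sigma$. The mean
value inequality is enough to locate its vertices. We use no linearization
theorem, normal form or invariant manifold theorem.

The principle that action differences are areas is not new; see
MacKay--Meiss--Percival \cite{MMP} and Otal \cite{Ot}. Small parallelograms
like ours occur in the physics literature, for instance in Spehner \cite{Sp}
and Li--Tomsovic \cite{LT}. The exponential estimate in Lemma~\ref{decay} is
of a classical kind \cite{I,Mo}, and we prove it with a finite difference
version of the monotone quadratic forms used for billiards (see
\cite{W,Ma}). Lemma~\ref{rate} is the usual variation of constants argument
near a saddle.
\medskip

\textbf{Corrections.}
The two theorems of \cite{BDKL} cannot be proved exactly as printed. For
period two, they give different constants for even and odd $n$ whenever the
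two curvatures differ, whereas these constants are always equal
(Corollary~\ref{corC}). For general periods, they give positive constants,
whereas the constants can be negative or zero (Remark~\ref{signs}). The
determination of Lyapunov exponents survives both corrections. The
determination of the two separate curvatures of a period two orbit
\cite[Corollary C]{BDKL} was deduced from the difference between even and odd
$n$, and that deduction fails. We neither prove nor disprove that statement.

\section{Preliminaries}

\subsection{Words and lengths}

The obstacles are $m\geq3$ disjoint compact convex subsets of $\R^2$, with
$C^3$ boundaries of positive curvature. No obstacle meets the convex hull of
two others. We parametrize each boundary counterclockwise by arc length,
$s\mapsto\gamma(s)$, and write $\bn$ for the outward unit normal. A collision
at $q=\gamma(s)$ has coordinates $(s,r)$, with $r=\sin\varphi$, if its
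outgoing and incoming velocities are $r\dot\gamma\pm\cos\varphi\,\bn$. The
billiard map is $\cF$, and time reversal is $\cI(s,r)=(s,-r)$.

By an \emph{orbit} we mean a bi-infinite orbit $u(k)=(s(k),r(k))$, $k\in\Z$.
We write
\[
q(k+1)-q(k)=\ell_u(k)\,v(k),\qquad |v(k)|=1,
\]
so that $\ell_u(k)$ is the free path. The \emph{itinerary} of $u$ is the
sequence of obstacles it hits. A word in $\{1,\dots,m\}$ is \emph{admissible}
if consecutive letters differ. As in \cite{BDKL}, we start from the coding
theorem \cite{Mo}: every admissible bi-infinite word is the itinerary of
exactly one orbit.

If $\sigma=(\sigma_1\dots\sigma_p)$ and the periodic word $\sigma^\infty$ is
admissible, we call $\sigma$ a periodic orbit and let $\cL(\sigma)$ be the sum
of its $p$ free paths. The function $\cL$ is the Marked Length Spectrum. We
put $\overline\sigma=(\sigma_p\dots\sigma_1)$.

If an itinerary is symmetric about time $N$, then uniqueness gives
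$u(N+k)=\cI u(N-k)$. In particular $r(N)=0$, that is, the bounce is
\emph{perpendicular}. So for an admissible word
$\omega=(\omega_0\dots\omega_N)$, the periodic orbit
$(\omega_0\dots\omega_N\omega_{N-1}\dots\omega_1)$ runs back and forth along a
path which is perpendicular at both ends. We call this path the \emph{chord}
$\omega$. Its length $\Lambda(\omega)$ is half that of the periodic orbit.

\subsection{Standard facts on the billiard map}

The following can be found in \cite[Chapter 2]{CM}. On each pair of distinct
obstacles, $h(s,s')=|\gamma(s)-\gamma(s')|$ is $C^3$, and
\begin{equation}\label{gen}
\partial_1h=-r,\qquad \partial_2h=r'\qquad\text{when }\cF(s,r)=(s',r').
\end{equation}
Away from tangencies $\cF$ is $C^2$, and the matrix $-D\cF$ has positive
entries and determinant one. Hence, at a point of a periodic orbit $\sigma$ of
period $p$, the eigenvalues of $D\cF^p$ are $\nu$ and $\nu^{-1}$, where
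\[
\nu=(-1)^p\lambda,\qquad 0<\lambda=\lambda(\sigma)<1.
\]
Positivity also shows that the corresponding eigenvectors can be taken as
\begin{equation}\label{eig}
e_s=(1,-\kappa_s),\quad e_u=(1,\kappa_u),\quad \kappa_s,\kappa_u>0;
\qquad \kappa:=\det(e_s,e_u)>0.
\end{equation}
The Lyapunov exponent of $\sigma$ is $\mathrm{LE}(\sigma)=-\frac1p\log\lambda$.

Orbits stay away from tangencies. Indeed, by the non-eclipse condition and
compactness, $q(k)$ is at a definite distance from the segment
$[q(k-1),q(k+1)]$, so $\cos\varphi$ has a positive lower bound on all orbits.

\section{Statement of the results}

\subsection{Orbits of period two}

\begin{theoalph}\label{thmA}
Let $\sigma=(\sigma_1\sigma_0)$ be an orbit of period two, and let $R_0,R_1$
be the radii of curvature at its bounces. Let $\tau=(\tau_1\sigma_0)$, with
$\tau_1\notin\{\sigma_0,\sigma_1\}$. There are $\cL^\infty\in\R$ and $C>0$
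such that, as $n\to\infty$ through all integers,
\[
\cL(\tau\sigma^n)-(n+1)\cL(\sigma)-\cL^\infty=-C\lambda^n+O(\lambda^{3n/2}).
\]
Moreover,
\begin{equation}\label{trace}
4\lambda\Big(1+\frac{\cL(\sigma)}{2R_0}\Big)
\Big(1+\frac{\cL(\sigma)}{2R_1}\Big)=(1+\lambda)^2.
\end{equation}
\end{theoalph}

\begin{coralph}\label{corB}
For each orbit of period two, the Marked Length Spectrum determines $\lambda$
and the product of the two brackets in \eqref{trace}. Among tables whose
obstacles are discs, it determines the table up to isometry.
\end{coralph}

In \cite[Theorem A]{BDKL}, the constant in the expansion is given as
$C'\cQ(X_0,X_1)$ for even $n$ and $C'\cQ(X_1,X_0)$ for odd $n$, where $C'>0$,
$X_i=2R_i/\cL(\sigma)$ and
\[
\cQ(X,Y)=(1+\lambda^2)(1+X)^2-(1+\lambda)^2XY+2\lambda(1+Y)^2.
\]

\begin{coralph}\label{corC}
That form of the expansion holds if and only if $R_0=R_1$.
\end{coralph}

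\subsection{Arbitrary periods and the Marked Lyapunov Spectrum}

Let $\sigma=(\sigma_1\dots\sigma_p)$ be any periodic orbit. Given letters
$\tau^+\neq\sigma_1$ and $\tau^-\neq\sigma_p$, put
$h_n'=(\tau^+\sigma^n\tau^-\overline\sigma^{\,n})$.

\begin{theoalph}\label{thmD}
There are real numbers $\cL^\infty$ and $C$ such that
\[
\cL(h_n')-2n\cL(\sigma)-\cL^\infty=-C(-1)^{pn}\lambda^n+O(\lambda^{3n/2}).
\]
The constant $C$ is given by \eqref{constant} below. It vanishes if and only
if one of the bi-infinite words $\overline\sigma^{\,\infty}\tau^+\sigma^\infty$
and $\sigma^\infty\tau^-\overline\sigma^{\,\infty}$ is periodic. In
particular, $C\neq0$ if $\tau^+\neq\sigma_p$ and $\tau^-\neq\sigma_1$.
\end{theoalph}

\begin{coralph}\label{corE}
The Marked Length Spectrum determines $\mathrm{LE}(\sigma)$ for every periodic
orbit $\sigma$.
\end{coralph}

\subsection*{Organization of the paper}
Section~\ref{sec:pairs} compares two orbits with a common itinerary.
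Section~\ref{sec:near} locates four orbits at the vertices of a parallelogram.
Section~\ref{sec:spectrum} computes its area and deduces all the results.

\section{Estimates on two orbits with a common itinerary}\label{sec:pairs}

Let $k_0\leq N\leq\infty$. We say that orbits $u,u'$ \emph{converge forward}
on $[k_0,N]$ if they have the same itinerary at these times and, when $N$ is
finite, both are perpendicular at time $N$. They \emph{converge backward} if
their time reversals converge forward.

Primes refer to $u'$, and $\delta$ denotes a difference, so that
$\delta q=q'-q$ and $\delta u=(\delta s,\delta r)$. We measure $\delta s$
along the shorter arc. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do
not depend on the orbits compared, on the times, or on $n$. Since
$\cos\varphi$ is bounded below,
\begin{equation}\label{metric}
|\delta u(k)|\asymp|\delta q(k)|+|\delta v(k)|,\qquad
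|\delta v(k-1)|\lesssim|\delta u(k)|.
\end{equation}

\begin{lemma}\label{decay}
There is $\theta\in(0,1)$, depending only on the table, such that orbits
converging forward on $[k_0,N]$ satisfy
\[
|\delta u(l)|\lesssim\theta^{\,l-k}|\delta u(k)|,\qquad k_0\leq k\leq l\leq N.
\]
\end{lemma}

\begin{proof}
Since the curvature is positive, two points of the same boundary satisfy
\begin{equation}\label{convex}
\langle q-q',\bn(q)\rangle\gtrsim|q-q'|^2.
\end{equation}
Put $G_k=-\langle\delta q(k),\delta v(k-1)\rangle$, so that
$|G_k|\lesssim|\delta u(k)|^2$. The reflection law reads
$v(k)-v(k-1)=2\cos\varphi\,\bn$. For $k_0\leq k<N$ we get, with the second
line evaluated at time $k$,
\begin{align*}
G_k-G_{k+1}
&=\langle\delta q(k+1)-\delta q(k),\delta v(k)\rangle
 +\langle\delta q(k),\delta v(k)-\delta v(k-1)\rangle\\
&=\tfrac12(\ell_u+\ell_{u'})|\delta v|^2
 +2\cos\varphi'\,\langle q'-q,\bn'\rangle
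 +2\cos\varphi\,\langle q-q',\bn\rangle\\
&\gtrsim|\delta u(k)|^2,
\end{align*}
by \eqref{metric} and \eqref{convex}. If $N$ is finite, then $v(N-1)=-\bn$ and
$v'(N-1)=-\bn'$, so \eqref{convex} gives $G_N\gtrsim|\delta u(N)|^2$. If
$N=\infty$, then $\sum|\delta u(k)|^2<\infty$ because $G$ is bounded, so
$G_k\to0$. In both cases $G\geq0$, and therefore
$G_k\asymp|\delta u(k)|^2$. The displayed inequality now gives
$G_{k+1}\leq\theta^2G_k$ for a fixed $\theta<1$.
\end{proof}

For two collisions $P=(s,r)$ and $P'=(s',r')$ on the same obstacle, let
\[
T(P,P')=\tfrac12(r+r')(s'-s).
\]
This is the integral of $r\,ds$ along the straight segment from $P$ to $P'$.

\begin{lemma}\label{trap}
If $u,u'$ converge forward on $[k,N]$, then
\[
\sum_{k\leq l<N}\big(\ell_{u'}(l)-\ell_u(l)\big)
=-T\big(u(k),u'(k)\big)+O(|\delta u(k)|^3).
\]
If they converge backward on $[N,k]$, the same holds for the sum over
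$N\leq l<k$, with $+T$ in place of $-T$.
\end{lemma}

\begin{proof}
Apply the trapezoid rule
$f(1)-f(0)=\frac12\big(f'(0)+f'(1)\big)+O(\sup|f'''|)$ to
\[
f(t)=h\big(s(l)+t\,\delta s(l),\ s(l+1)+t\,\delta s(l+1)\big).
\]
With $T_l=T(u(l),u'(l))$, formula \eqref{gen} turns it into
\[
\ell_{u'}(l)-\ell_u(l)=T_{l+1}-T_l+O\big(|\delta u(l)|^3+|\delta u(l+1)|^3\big).
\]
Now sum over $l$. By Lemma~\ref{decay}, the errors add up to
$O(|\delta u(k)|^3)$. If $N$ is finite then $T_N=0$, and otherwise $T_l\to0$.
Time reversal changes the sign of $T$, which gives the second statement.
\end{proof}

\section{Improved estimates near a periodic orbit}\label{sec:near}

Fix a periodic orbit $\sigma=(\sigma_1\dots\sigma_p)$. Let $z$ be this orbit,
with $z(0)$ on the obstacle $\sigma_1$. Let $A=D_{z(0)}\cF^p$, with
eigenvectors $e_s,e_u$ as in \eqref{eig}. For $d=\xi e_s+\eta e_u$, put
$\|d\|=|\xi|+|\eta|$.

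\subsection{The exact rate of convergence}

\begin{lemma}\label{rate}
Let $u,u'$ converge forward on $[0,N]$ and have the itinerary of $z$ on
$[0,Jp]$, where $Jp\leq N\leq\infty$. For $0\leq j\leq J$, put
\begin{gather*}
d_j=\delta u(jp)=\xi_je_s+\eta_je_u,\qquad
\varepsilon_j=|u(jp)-z(0)|+|u'(jp)-z(0)|,\\
\rho_j=\lambda^{J-j}+\sum_{j\leq i<J}(\theta\lambda)^{i-j}\varepsilon_i,
\end{gather*}
where $\lambda^\infty=0$. Then:
\begin{enumerate}
\item[(a)] $d_{j+1}=Ad_j+O(\varepsilon_j\|d_j\|)$ for $j<J$;
\item[(b)] $|\eta_j|\lesssim\rho_j\|d_j\|$;
\item[(c)] if $\sum_j\varepsilon_j\lesssim1$, then $\|d_j\|\lesssim\lambda^j$.
\end{enumerate}
The same holds backward in time, with $A^{-1}$ in place of $A$ and with
$\xi,\eta$ exchanged.
\end{lemma}

\begin{proof}
If $\varepsilon_j$ is below a fixed small constant, (a) is the mean value
inequality for the $C^2$ map $\cF^p$ near $z(0)$. Otherwise (a) follows from
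$\|d_{j+1}\|\lesssim\|d_j\|$, which is given by Lemma~\ref{decay}.

By (a), $|\eta_i|\leq\lambda|\eta_{i+1}|+O(\varepsilon_i\|d_i\|)$. Iterate
this for $j\leq i<J$, and use $\|d_i\|\lesssim\theta^{i-j}\|d_j\|$ from
Lemma~\ref{decay}. This gives (b).

Since $\|Ad_j\|\leq\lambda\|d_j\|+\lambda^{-1}|\eta_j|$ and
$\varepsilon_j\leq\rho_j$ for $j<J$, parts (a) and (b) give
$\|d_{j+1}\|\leq\lambda\big(1+O(\rho_j)\big)\|d_j\|$. As
$\sum\rho_j\lesssim1+\sum\varepsilon_j$, part (c) follows. The backward
statement has the same proof, with $\cF^{-p}$.
\end{proof}

\subsection{Four orbits and a parallelogram}

Fix nonempty words $\alpha,\beta$ such that $\beta$ begins with $\sigma_1$ and
$\alpha\sigma\beta$ is admissible. Write $|\alpha|,|\beta|$ for their numbers
of letters. Besides $z$, we consider three orbits.
\begin{itemize}
\item The orbit $w$ runs along the chord $\alpha\sigma^n\beta$ from time
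$-|\alpha|$ to time $N=np+|\beta|-1$.
\item The orbit $x$ has itinerary $\alpha\sigma\sigma\dots$ from time
$-|\alpha|$ on, and its itinerary is symmetric about that time.
\item The orbit $y$ has itinerary $\dots\sigma\sigma\beta$ up to time
$|\beta|-1$, and its itinerary is symmetric about that time.
\end{itemize}
The orbits $x$ and $y$ do not depend on $n$. Put $\tilde y(k)=y(k-np)$. By
construction,
\begin{equation}\label{pairs}
\begin{aligned}
z,x&\text{ converge forward on }[0,\infty],&
\tilde y,w&\text{ forward on }[0,N],\\
z,\tilde y&\text{ converge backward on }[-\infty,np],&
x,w&\text{ backward on }[-|\alpha|,np].
\end{aligned}
\end{equation}

\begin{lemma}\label{para}
There are real numbers $a,b$ such that, as $j\to\infty$,
\begin{equation}\label{ab}
x(jp)-z(0)=a\nu^je_s+O(\lambda^{2j}),\qquad
y(-jp)-z(0)=b\nu^je_u+O(\lambda^{2j}).
\end{equation}
We have $a=0$ if and only if $x=z$, and $b=0$ if and only if $y=z$.

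Let $j=\lfloor n/2\rfloor$, $X=a\nu^je_s$ and $Y=b\nu^{n-j}e_u$. Then, at time
$jp$,
\begin{equation}\label{vertices}
x-z=X+O(\lambda^n),\quad \tilde y-z=Y+O(\lambda^n),\quad
w-z=X+Y+O(\lambda^n).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{rate} to $z,x$, with $J=\infty$. Here
$\varepsilon_j=|d_j|$, which is summable by Lemma~\ref{decay}. So (c) gives
$\varepsilon_j\lesssim\lambda^j$. Then (b) gives $\eta_j=O(\lambda^{2j})$, and
(a) gives $\nu^{-j-1}\xi_{j+1}-\nu^{-j}\xi_j=O(\lambda^j)$. This proves
\eqref{ab} for $x$, with $a=\lim\nu^{-j}\xi_j$.

If $a=0$, then $\|d_j\|\lesssim\lambda^{2j}$. But $\|Ad\|\geq\lambda\|d\|$, so
(a) gives $\|d_{j+1}\|\geq\lambda^{3/2}\|d_j\|$ for large $j$. Hence $d_j=0$
for large $j$, and $x=z$. The converse is clear. The statements on $y$ follow
in the same way, backward in time.

The first two estimates in \eqref{vertices} are cases of \eqref{ab}. For the
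third, apply Lemma~\ref{rate} to $\tilde y,w$, with $J=n$. By \eqref{ab},
\[
\varepsilon_i\leq|d_i|+2|\tilde y(ip)-z(0)|\lesssim|d_i|+\lambda^{n-i},
\qquad 0\leq i\leq n.
\]
By Lemma~\ref{decay}, $\sum\varepsilon_i$ is bounded independently of $n$, so
(c) gives $|d_i|\lesssim\lambda^i$. For $i\geq j=\lfloor n/2\rfloor$ we
therefore have $\varepsilon_i\lesssim\lambda^{n-i}$, whence
$\rho_j\lesssim\lambda^{n-j}$. By (b), the $e_u$-component of $w-\tilde y$ at
time $jp$ is $O(\lambda^n)$. The same argument backward from time $np$ shows
that the $e_s$-component of $w-x$ at time $jp$ is $O(\lambda^n)$. Together
these give the third estimate.
\end{proof}

\section{Consequences for the Marked Length Spectrum}\label{sec:spectrum}

\subsection{The length of a long chord}

\begin{prop}\label{main}
With the notation of Section~\ref{sec:near}, there is $B\in\R$ such that
\[
\Lambda(\alpha\sigma^n\beta)
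=n\cL(\sigma)+B-\kappa ab\,\nu^n+O(\lambda^{3n/2}).
\]
\end{prop}

\begin{proof}
We omit the summation index $l$ from the free paths. Set
\[
B=\sum_{-|\alpha|\leq l<0}\ell_x+\sum_{l\geq0}(\ell_x-\ell_z)
 +\sum_{l<0}(\ell_y-\ell_z)+\sum_{0\leq l<|\beta|-1}\ell_y .
\]
The series converge by Lemma~\ref{decay}. Cut all four orbits at time $k=jp$,
where $j=\lfloor n/2\rfloor$. Since $n\cL(\sigma)=\sum_{0\leq l<np}\ell_z$,
the number $\Lambda(\alpha\sigma^n\beta)-n\cL(\sigma)-B$ is exactly
\[
\sum_{l\geq k}(\ell_z-\ell_x)
+\sum_{-|\alpha|\leq l<k}(\ell_w-\ell_x)
+\sum_{k\leq l<N}(\ell_w-\ell_{\tilde y})
+\sum_{l<k}(\ell_z-\ell_{\tilde y}).
\]
By \eqref{pairs}, Lemma~\ref{trap} applies to each sum. From now on, let
$z,x,w,\tilde y$ stand for the four points at time $k$. They lie within
$O(\lambda^{n/2})$ of each other, so for large $n$ the total is
\[
T(z,x)+T(x,w)+T(w,\tilde y)+T(\tilde y,z)+O(\lambda^{3n/2}).
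\]
The four terms form the integral of $r\,ds$ around the quadrilateral
$z,x,w,\tilde y$, which is minus its signed area. That area is half the
determinant of the diagonals. By \eqref{vertices}, it equals
\[
\tfrac12\det(w-z,\tilde y-x)
=\tfrac12\det(X+Y,Y-X)+O(\lambda^{3n/2})
=\kappa ab\,\nu^n+O(\lambda^{3n/2}).\qedhere
\]
\end{proof}

\subsection{Period two}

\begin{proof}[Proof of Theorem \ref{thmA}]
One period of the orbit $\tau\sigma^n$ is the chord
$\tau_1(\sigma_0\sigma_1)^n\sigma_0\tau_1$. Apply Proposition~\ref{main} to
the periodic orbit $(\sigma_0\sigma_1)$, with $\alpha=\tau_1$ and
$\beta=\sigma_0\tau_1$. Here $\nu=\lambda$. The itineraries of $x$ and $y$ are
mirror images, so $y(-k)=\cI x(k)$. Comparing $s$-coordinates in \eqref{ab}
gives $b=a$. Also $a\neq0$, since $x$ hits the obstacle $\tau_1$ and $z$ does
not. This proves the expansion, with $C=\kappa a^2>0$ and
$\cL^\infty=B-\cL(\sigma)$.

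Put $\ell=\cL(\sigma)/2$ and $c_i=1+\ell/R_i$. By \cite[(2.26)]{CM}, the
differential of $\cF$ at the bounce on $\sigma_i$ is
\[
-\begin{pmatrix}c_i&\ell\\ (c_0c_1-1)/\ell&c_{1-i}\end{pmatrix}.
\]
The trace of the product of these two matrices gives
$\lambda+\lambda^{-1}=4c_0c_1-2$, which is \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The number $\cL^\infty$ is the limit of $\cL(\tau\sigma^n)-(n+1)\cL(\sigma)$,
and
\[
\log\lambda=\lim_{n\to\infty}\tfrac1n
\log\big((n+1)\cL(\sigma)+\cL^\infty-\cL(\tau\sigma^n)\big).
\]
Then \eqref{trace} gives the product. For discs of radii $R_1,\dots,R_m$ we
thus know $\ell_{ij}=\cL(ij)/2$ and $(1+\ell_{ij}/R_i)(1+\ell_{ij}/R_j)$ for
all $i\neq j$. Suppose two systems of radii give the same data and
$R_i'>R_i$. Then $R_j'<R_j$ and $R_k'<R_k$ for two other indices $j,k$, which
contradicts the data of the pair $j,k$. So the radii are determined. So are
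the distances $\ell_{ij}+R_i+R_j$ between the centres, and hence the table up
to isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By Theorem~\ref{thmA}, that form holds if and only if
$\cQ(X_0,X_1)=\cQ(X_1,X_0)>0$. For $X,Y>0$ we have
\[
\cQ(X,Y)-\cQ(Y,X)=(1-\lambda)^2\big((1+X)^2-(1+Y)^2\big)
\]
and $\cQ(X,X)=(1+\lambda)^2(1+2X)>0$.
\end{proof}

\begin{remark}
The discrepancy comes from the computation of the $2$-jet of $h$ in
\cite[Section 5.2]{BDKL}. There, the increment $\delta s/R$ of the polar angle
on the osculating circle is identified with the increment $\delta\varphi$ of
the angle of reflection. These two increments are independent. The absence of
a parity effect also agrees with the expansions of Osterman \cite{Os} for
analytic tables without symmetry.
\end{remark}

\subsection{General periodic orbits}

\begin{proof}[Proof of Theorem \ref{thmD}]
We have
$\cL(h_n')=2\Lambda(\tau^+\sigma^n\tau^-)=2\Lambda(\alpha\sigma^{n-1}\beta)$,
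with $\alpha=\tau^+$ and $\beta=\sigma\tau^-$. Proposition~\ref{main} gives
the expansion, with $\cL^\infty=2B-2\cL(\sigma)$ and
\begin{equation}\label{constant}
C=2\kappa ab/\nu .
\end{equation}
By Lemma~\ref{para}, $C=0$ if and only if $x=z$ or $y=z$. The itineraries of
$x$ and $y$ are the two words in the statement. Each agrees with the itinerary
of $z$ on a half-line, so it equals that itinerary exactly when it is
periodic. Finally, $x=z$ forces $\tau^+=\sigma_p$ at time $-1$, and $y=z$
forces $\tau^-=\sigma_1$ at time $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Since $m\geq3$, we can take $\tau^+=\tau^-\notin\{\sigma_1,\sigma_p\}$. Then
$C\neq0$, the number $\cL^\infty$ is the limit of $\cL(h_n')-2n\cL(\sigma)$,
and
\[
\mathrm{LE}(\sigma)=-\lim_{n\to\infty}\frac1{pn}
\log\big|\cL(h_n')-2n\cL(\sigma)-\cL^\infty\big|.\qedhere
\]
\end{proof}

\begin{remark}\label{signs}
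The constants of \cite[Theorem D]{BDKL} are $C_{\mathrm{even}}=C$ and
$C_{\mathrm{odd}}=(-1)^pC$. By \eqref{constant}, both are positive, as
asserted there, exactly when $p$ is even and $ab>0$. The condition $ab>0$
means that, for large $j$, the collisions $x(jp)$ and $y(-jp)$ lie on the same
side of $z(0)$ along the obstacle.

This can fail even for $\sigma=(12)$. If $\tau^+=2$ and $\tau^-=1$, then
$h_n'=(21)^{2n+1}$ and $C=0$. For a negative constant, take four small equal
discs centred at the vertices of a square, with $1$ and $2$ opposite. The
reflection in the line through their centres shows that changing $\tau^-$ from
$3$ to $4$ changes $b$ to $-b$. So, with $\tau^+=3$, one of these two choices
gives $C<0$.
\end{remark}

\end{document}
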